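\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Traveling Segregation Waves from a Third Kind of Grain\\ in a Long Drum Mixer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sand and salt tumbled in a long tube support slow traveling waves in which the surface color, the streaming angle and the buried core oscillate in phase. The standard two-field theory cannot produce this phase relation. We analyze a three-dimensional transport model with an arbitrary cross-sectional flow and core. With two kinds of grain, we prove that a small prepared modulation never reverses. With a distribution of salt sizes and slow axial transport, we derive the dispersion relation and a necessary and sufficient condition for waves. Three kinds of grain suffice for every core, and all three measured fields are then in phase. The field that oscillates out of phase is the size distribution of the salt. The waves can grow spontaneously, and they freeze beyond a cutoff wavelength. The results are analytical and concern small amplitudes. We propose a sieving test of the mechanism.
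\end{abstract}
\maketitle

\section{Introduction}

Grains of different sizes, tumbled in a horizontal tube, usually unmix. The small grains first gather in a buried core, and much later the mixture sorts into axial bands. The early theories attributed the bands to a drift along gradients of the dynamic angle of repose, which acts as a negative diffusion \cite{savage,zik}. Recent simulations point to a Rayleigh--Taylor instability of the flowing layer \cite{dortona}.

Choo {\it et al.}\ found that banding in a sand/salt mixture can be preceded by waves which travel in both directions and superpose linearly \cite{prl,choo}. The waves need a salt fraction above about $0.55$, freeze at long wavelengths, and are sensitive to the size distribution within each component. Those authors showed that no one-dimensional equation of first order in time can describe them. They suggested that including the core might supply the missing field.

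Aranson and Tsimring took the second field to be the streaming angle, and obtained damped waves with a long-wavelength cutoff \cite{at}. In their theory the angle and the concentration oscillate out of phase. Khan, Tokaruk and Morris then measured the surface concentration, the angle and the projected core, and found all three {\it in} phase \cite{ktm}. When a standing wave passes through zero, therefore, none of these fields records what the wave will do next. This points to some other slow variable \cite{ktm,rmp}. We know of no model that has been shown to reproduce the observation.

There are hints that more than two kinds of grain are involved. Bands in ternary mixtures can oscillate \cite{newey}, and Losert and Newey have discussed this using a model based on surface flow speeds \cite{losert}, which we know only from its abstract. Finger {\it et al.}\ traced long-term coarsening to size differences within a nominally single component \cite{finger}. It is also known that two conserved fields with nonreciprocal cross-diffusion can support waves \cite{nr}. The salt used by Choo {\it et al.}\ ranged from 300 to 850~$\mu$m \cite{prl}.

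Here we show that a spread in the salt can supply the missing field. Within one three-dimensional model, we prove that a core does not produce the waves in a binary mixture, and that a third species does, with the observed phase relation. We also determine which size distributions allow waves.

Section~\ref{model} sets out the model and Sec.~\ref{results} gives the results and their proofs. Section~\ref{discussion} compares them with earlier theory and states their limits, and Sec.~\ref{summary} concludes.

\section{Model}
\label{model}

The bed has a fixed cross section, a bounded connected domain with smooth boundary. We write $x$ for position in it, $\av{\cdot}$ for the average over it, and $z$ for the axial coordinate. Species $0$ is black sand and species $1,\dots,n$ are classes of white salt. The volume fractions $c_i(x,z,t)$ sum to one, and $c=c_0$. Each species is conserved:
\begin{equation}
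\partial_t c_i+\nabla\cdot{\bf j}_i+\epsilon\,\partial_zJ_i=0 .
\label{cons}
\end{equation}
Here $\nabla$ acts on $x$, and $\epsilon>0$ compares axial with transverse transport. In the experiment the core forms in about ten rotations, while a wave period is several hundred \cite{prl,choo}.

\subsection{transport in the cross section}

We use the usual advection, segregation and diffusion currents \cite{gray}, with segregation between sand and salt only:
\begin{equation}
{\bf j}_0={\bf U}c+{\bf f}c(1-c)-K\nabla c,\qquad
{\bf j}_i={\bf U}c_i-{\bf f}cc_i-K\nabla c_i\quad(i\ge1).
\label{trans}
\end{equation}
No current crosses the boundary. The flow ${\bf U}(x)$ is divergence free and tangent to the boundary. Otherwise ${\bf U}$, the segregation velocity ${\bf f}(x)$ and the diffusivity $K(x)>0$ are arbitrary smooth fields on the closed domain.

\subsection{transport along the axis}

Each species diffuses, drifts along gradients of the streaming angle $\theta(z,t)$, and is carried by a common velocity $V$:
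\begin{equation}
J_i=a(x)\left(-D_i\partial_zc_i-m_ic_i\partial_z\theta+c_iV\right),\qquad
V=\sum_{j=0}^n\left(D_j\partial_zc_j+m_jc_j\partial_z\theta\right).
\label{axial}
\end{equation}
This $V$ makes the total current vanish, so that the bed stays evenly filled. It is Darken's closure for interdiffusion \cite{darken}. The weight $a(x)$ allows axial motion to be confined to the flowing layer. The $D_i$ are positive constants. Adding a constant to all the $m_i$ changes nothing, so we set $m_0=0$. We take the salt to drift toward shallower slopes: $m_i\ge0$, not all zero.

The angle relaxes toward a value set by the sand content,
\begin{equation}
\tau\,\partial_t\theta=\Theta(\av{wc})-\theta+\ell^2\partial_z^2\theta ,
\label{angle}
\end{equation}
with $\tau,\ell,\Theta'>0$. The weights $a$ and $w$ are continuous, nonnegative and not identically zero. Equation~(\ref{angle}) is the angle equation of Ref.~\cite{at} without the $\partial_z^2c$ term that generates the waves there. For $n=1$, a uniform cross section and $\tau,\ell\to0$, the sand current takes the familiar form $(\beta-D)\partial_zc$ with $\beta\propto c(1-c)$ \cite{zik}.

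\subsection{small modulations of the core}

Let $c=C(x)$ be any smooth, axially uniform steady state with $0<C<1$. Put $S=1-C$, so that the salt fraction is $\phi=\av S$. If the salt classes have shares $p_i>0$ summing to one, then $c_i=p_iS$ is also steady, because ${\bf j}_i=p_i({\bf U}-{\bf j}_0)$. For example, if ${\bf f}=K\nabla\Phi$ and ${\bf U}\cdot\nabla\Phi=0$, then $C=1/(1+e^{-\Phi})$ is a core of any desired sharpness.

From now on, sums run over the salt classes, and $\bar D=\sum p_iD_i$, $\bar m=\sum p_im_i$. We perturb $c$, $c_i$ and $\theta$ by $e^{ikz}$ times $u$, $v_i-p_iu$ and $\vartheta$, where $k>0$ and $\sum v_i=0$. With $W=\sum D_iv_i$, the perturbation of $V$ is $ik[(D_0-\bar D)u+W+\bar mS\vartheta]$. Substitution gives
\begin{align}
\partial_tu&=L_0u-\epsilon k^2a\left[(D_0S+\bar DC)u-CW-\bar mCS\vartheta\right],\label{lu}\\
\partial_tv_i&=L_1v_i-\epsilon k^2a\left[D_iv_i-p_iW-p_i(D_i-\bar D)u+p_i(m_i-\bar m)S\vartheta\right],\label{lv}\\
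\tau\,\partial_t\vartheta&=\Theta'\av{wu}-(1+\ell^2k^2)\vartheta ,\label{lt}
\end{align}
where, with no-flux boundary conditions,
\begin{equation}
L_0u=\nabla\cdot\{K\nabla u-[{\bf U}+(1-2C){\bf f}]u\},\qquad
L_1v=\nabla\cdot\{K\nabla v-[{\bf U}-C{\bf f}]v\}.
\end{equation}

We use the following standard properties of such Fokker--Planck operators on $L^2$ \cite{ouhabaz,schaefer}. Each generates a compact analytic semigroup that conserves the average and makes nonnegative, nonzero data strictly positive. Zero is an algebraically simple eigenvalue with a positive eigenfunction. The rest of the spectrum has real part at most $-\Gamma<0$, and we may take $\Gamma\le1/\tau$. The null function of $L_1$ is $S$. We call that of $L_0$ $\psi$, with $\av\psi=1$. It describes where added sand settles.

By a {\it visible field} we mean $\vartheta$, or $\av{hu}$ for a bounded weight $h\ge0$ with $\av h>0$. The surface color corresponds to $h$ concentrated at the free surface. The shadow of the core corresponds to $h$ spread through the depth.

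\section{Results}
\label{results}

\subsection{two kinds of grain}

We first extend the impossibility argument of Ref.~\cite{choo} to three dimensions. No separation of time scales is needed.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that $n=1$, or more generally that all salt classes have the same diffusivity. Let $\epsilon$ and $k$ be arbitrary. If initially $u\ge0$, $u\not\equiv0$ and $\vartheta\ge0$, then every visible field is positive for all $t>0$. Moreover, the equations for $(u,\vartheta)$ close, and their eigenvalue of largest real part is unique, real and simple.}

\medskip\noindent{\it Proof.} Here $W=D_1\sum v_i=0$, so Eqs.~(\ref{lu}) and (\ref{lt}) close. Let $\mu$ be the maximum of $\epsilon k^2a(D_0S+\bar DC)$. Write the generator as $T+B$, where $T$ acts as $L_0-\mu$ on $u$ and as $-(1+\ell^2k^2)/\tau$ on $\vartheta$. Then
\[
B(u,\vartheta)=\Big([\mu-\epsilon k^2a(D_0S+\bar DC)]u+\epsilon k^2a\bar mCS\vartheta,\ \ \Theta'\av{wu}/\tau\Big)
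\]
is bounded and preserves nonnegativity, as does $e^{tT}$. Every term in the Dyson series for $e^{t(T+B)}$ therefore preserves nonnegativity. Hence $u(t)\ge e^{-\mu t}e^{tL_0}u(0)>0$, and Eq.~(\ref{lt}) gives $\vartheta(t)>0$.

If instead $u(0)=0$ and $\vartheta(0)>0$, the first-order term of the series makes $u$ positive. Thus the compact operator $e^{t(T+B)}$ makes all nonnegative, nonzero data strictly positive. By the Perron--Jentzsch theorem \cite{schaefer}, its spectral radius is a simple eigenvalue and exceeds the modulus of every other eigenvalue. $\square$

\medskip
Presegregated bands are loaded uniformly over the cross section, so each of their Fourier modes satisfies the hypothesis up to a constant phase. At linear order that phase never changes. The pattern neither travels nor passes through zero. The proof does not use the sign of the local diffusion term, so a negative diffusivity in the surface layer would not help.

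\subsection{the dispersion relation and the phases}

For slow axial transport, the cross section enters only through the positive numbers
\begin{equation}
\alpha=\frac{\av{aS}}{\phi},\quad \chi=\av{aCS},\quad \nu=\frac{\av{a\psi}}{\av{aS}},\quad
E=\av{a(D_0S+\bar DC)\psi},
\end{equation}
and the gain
\begin{equation}
G(k)=\frac{\chi\,\Theta'\av{w\psi}}{1+\ell^2k^2}.
\label{gain}
\end{equation}
Define
\begin{equation}
d_i=\alpha D_i,\qquad e_i=E-d_i+\chi\nu(D_i-\bar D),\qquad r_i=p_i(Gm_i-e_i),
\label{defs}
\end{equation}
and let $A$ be the $n\times n$ matrix $A_{ij}=d_i\delta_{ij}-r_i$.

\medskip\noindent{\bf Theorem 2.} {\it Fix $k$. For small $\epsilon$, Eqs.~(\ref{lu})--(\ref{lt}) have exactly $n$ growth rates $\sigma$ with ${\rm Re}\,\sigma>-\Gamma/2$, counted with multiplicity. They are $\sigma=-\epsilon k^2[\lambda+o(1)]$, where $\lambda$ runs over the eigenvalues of $A$. A nonreal $\lambda$ is an eigenvalue if and only if
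\begin{equation}
\sum_i\frac{p_i(Gm_i-e_i)}{d_i-\lambda}=1 .
\label{disp}
\end{equation}
A simple real $\lambda$ gives a real $\sigma$. A simple nonreal $\lambda$ gives a wave, which can be normalized so that
\begin{equation}
u=\psi+O(\epsilon),\qquad \vartheta=G/\chi+O(\epsilon).
\label{phase}
\end{equation}
Any two visible fields of this wave are therefore in phase, up to $O(\epsilon)$.}

\medskip\noindent{\it Proof.} The generator has the form $T_0-\epsilon k^2T_1$ with $T_1$ bounded. The operator $T_0$ is block triangular, with diagonal blocks $L_0$, $n-1$ copies of $L_1$, and a negative number. Zero therefore has algebraic multiplicity $n$. The kernel consists of
\begin{equation}
u=X\psi,\qquad v_i=y_iS,\qquad \vartheta=GX/\chi,\qquad {\textstyle\sum} y_i=0 .
\label{kernel}
\end{equation}
It has dimension $n$, so zero is semisimple. The averages $\av u$ and $\av{v_i}$ vanish on the range of $T_0$. The spectral projection $\Pi$ thus sends any state to the element of the kernel with the same averages.

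The resolvent of $T_0$ is bounded on ${\rm Re}\,\sigma\ge-\Gamma/2$ outside any small disk about zero. By the Neumann series, that region contains no spectrum for small $\epsilon$. Inside the disk we apply the reduction theorem for a semisimple eigenvalue \cite{kato}. It states that the corresponding part of the generator is similar, by a transformation $1+O(\epsilon)$, to $-\epsilon k^2[\Pi T_1\Pi+O(\epsilon)]$ acting on the kernel.

To find $\Pi T_1\Pi$, insert Eq.~(\ref{kernel}) into Eqs.~(\ref{lu}) and (\ref{lv}) and average. With $Y=\sum D_iy_i$, its eigenvalue problem is
\begin{align}
\lambda X&=(E-\bar mG)X-\chi Y,\label{rX}\\
\lambda y_i&=\alpha\left[D_iy_i-p_iY-\nu p_i(D_i-\bar D)X+p_i(m_i-\bar m)GX/\chi\right].\label{ry}
\end{align}
Put $b_i=(\chi/\alpha)y_i-p_iX$. This change of variables is invertible, since $X=-\sum b_i$. The terms in $Y$ and in $\bar m$ cancel, leaving
\begin{equation}
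\lambda b_i=d_ib_i+r_iX=(Ab)_i .
\end{equation}
For nonreal $\lambda$ this gives $b_i=r_iX/(\lambda-d_i)$. Hence $X\ne0$, and summing over $i$ gives Eq.~(\ref{disp}). Conversely, these $b_i$ form an eigenvector whenever Eq.~(\ref{disp}) holds.

A simple eigenvalue and its eigenvector move by $O(\epsilon)$. If the eigenvalue is real it stays real, because the equations have real coefficients. If it is nonreal, setting $X=1$ gives Eq.~(\ref{phase}). Finally, $\av{h\psi}$ and $G/\chi$ are positive. $\square$

\medskip
Nonreal eigenvalues come in conjugate pairs. These are left- and right-going waves, with speed $\epsilon k|{\rm Im}\,\lambda|$ to leading order. The variable $y_i$ is the change in the share of class $i$ within the salt, and it does not affect the color.

\subsection{which mixtures support waves}

From here on we suppose that the salt classes which diffuse faster also drift at least as fast:
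\begin{equation}
D_1<\dots<D_n,\qquad 0\le m_1\le\dots\le m_n .
\label{order}
\end{equation}
One may think of the classes as ordered from fine to coarse. Define
\begin{equation}
N(\lambda)=1+\sum_i\frac{p_ie_i}{d_i-\lambda},\qquad
M(\lambda)=\sum_i\frac{p_im_i}{d_i-\lambda},\qquad R=\frac NM .
\end{equation}

\noindent{\bf Theorem 3.} {\it (a) The matrix $A$ has a nonreal eigenvalue for some $G>0$ if and only if $R$ has a pole with negative residue. When all $m_i>0$, this means that $N<0$ at one of the $n-1$ zeros of $M$.

(b) The real gains giving nonreal eigenvalues form a bounded open set. Each of them satisfies, for some $i$,
\begin{equation}
G\,(m_{i+1}-m_i)>\chi\nu\,(D_{i+1}-D_i).
\label{lower}
\end{equation}

(c) Each nonreal eigenvalue satisfies $|\lambda-d_i|^2<e_i(d_n-d_i)$ for some $i$.}

\medskip\noindent{\it Proof.} Let $G$ be real and let $\lambda$ be a nonreal root of Eq.~(\ref{disp}). Put $q_i=p_i/|d_i-\lambda|^2$ and $t_i=Gm_i-e_i$. The imaginary and real parts of Eq.~(\ref{disp}) give
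\begin{equation}
\sum q_it_i=0,\qquad \sum q_it_id_i=1 .
\label{ids}
\end{equation}
Let $\tilde d=\sum q_id_i/\sum q_i$. Then $\sum q_it_i(d_i-\tilde d)=1$, whereas
\[
\sum q_id_i(d_i-\tilde d)=\sum q_i(d_i-\tilde d)^2\le\sum q_i(d_i-{\rm Re}\,\lambda)^2<\sum p_i=1 .
\]
By Eq.~(\ref{defs}), $t_i-d_i$ equals $Gm_i-\chi\nu D_i$ plus a constant. Subtracting, we find
\[
\sum q_i(Gm_i-\chi\nu D_i)(d_i-\tilde d)>0 .
\]
A nonincreasing sequence cannot have positive covariance with the increasing sequence $d_i$. This proves Eq.~(\ref{lower}), and in particular that $G>0$.

Next, Eq.~(\ref{ids}) and $Gm_i\ge0$ give
\[
1=\sum q_i(e_i-Gm_i)(d_n-d_i)\le\sum_{i<n}p_i\,\frac{e_i(d_n-d_i)}{|d_i-\lambda|^2}.
\]
Since $\sum_{i<n}p_i<1$, one of the fractions exceeds one. This proves (c).

The function $M$ has no nonreal zeros, so off the real axis Eq.~(\ref{disp}) reads $R(\lambda)=G$. On the real axis $M'>0$. The zeros of $M$ are therefore simple, with one between each consecutive pair of those $d_i$ that have $m_i>0$. The function $R$ is regular at these $d_i$. At a $d_i$ with $m_i=0$ we have $M>0$, by Eq.~(\ref{order}). All poles $z_j$ of $R$ are thus real and simple, and the residue at a zero of $M$ is $N/M'$.

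Call the residues $\rho_j$. Since $R=-\lambda/\bar m+O(1)$ at infinity, partial fractions give
\begin{equation}
{\rm Im}\,R(\lambda)=-F(\lambda)\,{\rm Im}\,\lambda,\qquad
F(\lambda)=\frac1{\bar m}+\sum_j\frac{\rho_j}{|\lambda-z_j|^2}.
\end{equation}
A nonreal $\lambda$ is an eigenvalue for some real $G$ exactly when $F(\lambda)=0$. If no residue is negative, this never happens. If $\rho_j<0$, then $F$ runs from $-\infty$ to $1/\bar m$ along the vertical half-line above $z_j$, and so vanishes somewhere on it. The corresponding gain $G=R(\lambda)$ is positive, as shown above. This proves (a).

The zero set of $F$ is bounded and stays away from the poles, so $R$ is bounded on it. Openness follows from the continuity of eigenvalues. This completes (b). $\square$

\medskip
Part (c) takes a simple form for a uniform cross section, with ${\bf f}=0$ and $a=1$. Then
\begin{equation}
\alpha=1,\qquad\chi=\phi(1-\phi),\qquad \nu=1/\phi,\qquad e_i=\phi(D_0-D_i).
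\label{uniform}
\end{equation}
Waves then require some of the salt to diffuse more slowly than the sand. An undamped wave has ${\rm Re}\,\lambda\le0$, and so needs $D_i^2<\phi(D_0-D_i)(D_n-D_i)$ for some $i$. The diffusivities in the mixture must therefore satisfy
\begin{equation}
D_{\max}/D_{\min}>1+\phi^{-1/2}.
\label{contrast}
\end{equation}
We show below that this constant is sharp.

\subsection{three kinds of grain}

For $n=2$, put $\delta=d_2-d_1$ and
\begin{gather}
\lambda_*=\frac{p_1m_1d_2+p_2m_2d_1}{\bar m},\qquad
Q=\frac{p_1p_2\delta}{\bar m}\left(e_1m_2-e_2m_1-\frac{m_1m_2\delta}{\bar m}\right),\\
\bar mG_*=d_1+d_2+p_1e_1+p_2e_2-2\lambda_* .
\end{gather}
When $Q>0$, let $G_\pm=G_*\pm2\sqrt Q/\bar m$.

\medskip\noindent{\bf Theorem 4.} {\it Let $n=2$. The eigenvalues of $A$ are nonreal exactly when $Q>0$ and $G_-<G<G_+$. They then lie on the circle $|\lambda-\lambda_*|^2=Q$, and the wave speed is, to leading order,
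\begin{equation}
\tfrac12\,\epsilon\bar mk\sqrt{[G_+-G(k)]\,[G(k)-G_-]} .
\label{speed}
\end{equation}
If $Q>\lambda_*^2$ and $G(0)>G_+$, there are wavenumbers $0<k_1<k_2<k_3$ such that the slow modes give
\begin{center}
\begin{tabular}{ll}
$0<k<k_1$: & growing stationary bands,\\
$k_1<k<k_2$: & growing traveling waves,\\
$k_2<k<k_3$: & damped traveling waves,\\
$k_3<k$: & decay without oscillation.
\end{tabular}
\end{center}
For every flow, core and pair of weights $a,w$, these two inequalities hold on a nonempty open set of the parameters $p_i,D_i,m_i,\Theta'$.}

\medskip
By Theorem 2, at each $k$ in these intervals the full three-dimensional problem behaves in the same way once $\epsilon$ is small enough. Its waves have all visible fields in phase.

\medskip\noindent{\it Proof.} The characteristic polynomial of $A$ is
\[
(\lambda-d_1)(\lambda-d_2)+r_1(\lambda-d_2)+r_2(\lambda-d_1).
\]
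The coefficient of $G$ in it is $\bar m(\lambda-\lambda_*)$. Expand about $\lambda_*$, using $\lambda_*-d_1=p_1m_1\delta/\bar m$ and $d_2-\lambda_*=p_2m_2\delta/\bar m$. The eigenvalues obey
\begin{equation}
(\lambda-\lambda_*)^2+\bar m(G-G_*)(\lambda-\lambda_*)+Q=0 .
\label{quad}
\end{equation}
This gives the window, the circle and the speed. Equation~(\ref{lower}) shows that $G_->0$.

The gain $G(k)$ decreases strictly to zero. Define $k_1$ and $k_3$ by $G=G_+$ and $G=G_-$. Between them, ${\rm Re}\,\lambda$ increases strictly from $\lambda_*-\sqrt Q<0$ to $\lambda_*+\sqrt Q>0$, and its zero defines $k_2$. For $G>G_+$ the roots are real and distinct, and the smaller lies below $\lambda_*-\sqrt Q$. For $G<G_-$ they are real and distinct, and both exceed $\lambda_*>0$.

For the last claim, fix any $p_i$ and any $D_1<D_2$, and take $m_1=0$. Then $\lambda_*=d_1$ and $Q=p_1e_1\delta$. Now $e_1$ increases linearly with $D_0$, with slope $\av{aS\psi}>0$, so $Q>d_1^2$ for large $D_0$. Since $G_+$ does not involve $\Theta'$, we can then choose $\Theta'$ so that $G(0)>G_+$. Both inequalities are strict and survive small changes of the parameters, including $m_1>0$. $\square$

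\medskip
For a uniform cross section with $m_1=0$ and $D_0=D_2$, we have $Q=p_1\phi(D_2-D_1)^2$. Growing waves then occur at a suitable gain whenever $D_2/D_1>1+(p_1\phi)^{-1/2}$. Letting $p_1\to1$ shows that Eq.~(\ref{contrast}) cannot be improved.

The mechanism can be read from Eqs.~(\ref{rX}) and (\ref{ry}). A sand-rich band is steep, and it expels coarse salt faster than fine salt. The coarse salt collects between the bands. It then diffuses outward faster than fine salt diffuses in, and the compensating bulk flow carries sand into the gaps. The bands thus re-form half a wavelength away.

\subsection{an explicit mixture}

To compare with experiment, take a uniform cross section with $w=1$ and linear $\Theta$. Let $p_1=p_2=\frac12$, $m_1=0$ and $D_0=D_2=D_1+\Delta$. Writing $\lambda=D_1+\Delta\zeta$, Eq.~(\ref{quad}) becomes
\begin{equation}
\zeta^2+\left(s-1-\frac\phi2\right)\zeta+\frac\phi2=0,\qquad
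s=\frac{H\phi(1-\phi)}{1+\ell^2k^2},\qquad H=\frac{\bar m\Theta'}{\Delta}.
\label{example}
\end{equation}
The bands are frozen when $s\ge(1+\sqrt{\phi/2})^2$.

Following Ref.~\cite{at}, we identify the observed freezing with the linear threshold. Choo {\it et al.}\ themselves attributed it to the pure sand in their prepared bands. Two threshold points were measured: wavelength 54~mm at $\phi=0.67$, and $\phi=0.55$ at wavelength 32~mm \cite{prl}. These require $H/(1+\ell^2k^2)=11.27$ and $9.39$, so that $\ell=3.0$~mm and $H=12.65$. The ratio $D_1/\Delta$ affects only the growth rates, and we choose $0.4$. At $\phi=0.67$, Eq.~(\ref{example}) then gives:
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}l}
\hline
wavelength (mm) & $s$ & $\lambda/\Delta$ & behavior\\
\hline
32 & 2.076 & $0.03\pm0.44i$ & damped wave\\
45 & 2.379 & $-0.12\pm0.25i$ & growing wave\\
54 & 2.493 & $-0.18$ & threshold\\
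65 & 2.580 & $-0.45,\ 0.01$ & stationary bands\\
\hline
\end{tabular}
\end{center}

The 32~mm wave keeps about two thirds of its amplitude per cycle, so several cycles would be seen. Waves between 34 and 54~mm grow, the fastest near 50~mm. The observed spontaneous waves have wavelength $45\pm5$~mm \cite{choo}. In units of $\epsilon\Delta/{\rm mm}^2$, the fastest wave grows at the rate $0.0025$, and the stationary 65~mm mode at $0.0042$. Waves can therefore emerge from noise and later be overtaken by wider bands, as observed. A period of 300 rotations at 32~mm corresponds to $\epsilon\Delta\approx1.2$~mm$^2$ per rotation, or an axial step of a few grain diameters per turn.

At 32~mm the freezing condition can be written as $\sqrt{9.39(1-\phi)}-\phi^{-1/2}\ge2^{-1/2}$. The left side is concave. It equals $0.77$ at $\phi=0.33$ and meets the threshold at $\phi=0.55$, so the bands are frozen throughout this interval. Above it, $({\rm Im}\,\zeta)^2=\phi/2-(s-1-\phi/2)^2/4$ increases up to $\phi=0.79$, because $s-1-\phi/2$ is positive and decreasing there. This is the pattern reported over the explored range $0.33\le\phi\le0.79$ \cite{choo}.

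The two thresholds were fitted, and the remaining parameters were chosen by hand. The example shows that the model is compatible with the data. It does not determine the properties of the grains.

\section{Discussion}
\label{discussion}

The phase discrepancy of the angle theory cannot be removed by adjusting its parameters. In the notation of Ref.~\cite{at}, a wave with growth rate $\sigma$ obeys
\[
\hat\theta/\hat c=(\sigma+Dk^2)/(g_0k^2),\qquad 2\,{\rm Re}\,\sigma=-(Dk^2+D_\theta k^2+\alpha).
\]
Every such wave decays, and $|{\rm Re}\,\sigma+Dk^2|\le|{\rm Re}\,\sigma|$. The phase difference is therefore at least $\arctan|{\rm Im}\,\sigma/{\rm Re}\,\sigma|$, which is $81^\circ$ for a wave that loses a factor $e$ per cycle. In the present model the phase difference is $O(\epsilon)$ however weak the damping, and the waves may grow. The reason is that the memory is held in a conserved composition. This also explains why it lasts for hundreds of rotations and survives when the tube is stopped.

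The mechanism can be tested directly. Stop the tube when a standing wave passes through zero, divide the bed into slices, and sieve the salt in each. At that instant the time-dependent form of Eq.~(\ref{rX}) gives $\dot X=\epsilon k^2\chi(D_2-D_1)y_2$. If $X_{\rm e}$ is the envelope of the sand modulation, then $|\dot X|=\epsilon k^2|{\rm Im}\,\lambda|X_{\rm e}$, and so
\begin{equation}
|y_2|=\frac{|{\rm Im}\,\lambda|}{\chi\,(D_2-D_1)}\,X_{\rm e}.
\end{equation}
The bed should look uniform, yet hold an excess of the faster-diffusing salt where the next black bands will appear. For the 32~mm wave above, $|y_2|\approx2X_{\rm e}$. A sand modulation of five percentage points would leave a ten-point modulation in the make-up of the salt. Salt that is uniform in both size and shape would rule this explanation out.

We have not shown that the real mixture works in this way. The currents (\ref{trans}) and (\ref{axial}) are constitutive assumptions. The phase relation rests on the assumption that radial segregation and the angle distinguish sand from salt, but not one salt class from another. The sand is treated as a single class. We know of no measurement establishing the required contrast in diffusivity. Simulations of spheres found axial diffusivities independent of size \cite{tr}, in which case Theorem 1 forbids waves. Any contrast may therefore depend on grain shape, which would fit the loss of waves when the salt is replaced by rounded grains \cite{choo}. Subdiffusive axial spreading has also been reported \cite{km}, and our currents are Fickian.

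The theorems are linear, and they hold the flow and the shape of the cross section fixed. They do not cover saturation, coarsening, the freezing seen at high rotation rates, or the secondary flows of Ref.~\cite{dortona}. In particular, Theorem 1 does not exclude the oscillations of fully developed bands seen in binary simulations \cite{tlr}.

\section{Summary and Conclusion}
\label{summary}

In a three-dimensional model of a drum mixer, we proved that a radial core cannot make a small prepared modulation of a binary mixture reverse. For slow axial transport and any number of salt classes, we reduced the dynamics to one dispersion relation and obtained an exact criterion for waves. Three species suffice for every core. The waves can grow from noise, freeze at long wavelengths, and keep the surface concentration, the streaming angle and the core in phase. Their hidden partner is the local size distribution of the salt, which can be measured with a sieve.

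\end{document}
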